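\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Par}{\mathcal P_*}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{{\underline u}}
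\newcommand{\gegiamp}{GEG-IAMP}

\title{A Short Proof of Fully Polynomial Approximation\\ for the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herman, Chakrabarti, Kim and Ozgul (HCKO) [arXiv:2611.05446] proved that their message passing algorithm \gegiamp\ finds a $(1-\varepsilon)$ approximation to the Sherrington--Kirkpatrick optimum with probability $1-\alpha$ in $O(N^2/\varepsilon)$ operations, once $N\ge\mathsf K\varepsilon^{-2}\log^2(e/\varepsilon)\log(\mathsf K/\alpha)$. They assume a full-support identity and unit-cost access to the Parisi solution. Their proof needs quantitative bounds on the third and fourth derivatives of that solution, a weak error analysis of the Euler--Maruyama scheme, and net arguments for the triangular factor of the queries. We prove the same theorem, for the same algorithm, without these ingredients. One Hellinger bound supplies the moments that the energy depends on, and the orthogonalization is controlled by the Pythagorean theorem and summation by parts. Changing one line of the algorithm shortens the proof further and removes the factor $\log^2(e/\varepsilon)$ from the dimension threshold. The resulting error per spin is $O(N^{-1/2})$ at fixed confidence, which answers a question of HCKO.
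\end{abstract}

\section{Introduction}

\subsection{Motivation}

The Sherrington--Kirkpatrick (SK) problem~\cite{SK} asks for a vector $\sigma\in\{-1,1\}^N$ at which $H_N(\sigma)=\sigma^\top A\sigma/2$ is as large as possible, where $A$ is a symmetric Gaussian matrix. The maximum $\OPT_N$ is asymptotic to $N\Par$, with $\Par$ given by the Parisi formula~\cite{Talagrand,AC}. Montanari's incremental approximate message passing (IAMP)~\cite{Montanari} and its zero-temperature form, due to El Alaoui, Montanari and Sellke (AMS)~\cite{AMS}, approach this value by making every coordinate of a matrix iteration imitate one scalar diffusion. Both analyses fix the accuracy before sending $N$ to infinity.

Herman, Chakrabarti, Kim and Ozgul (HCKO)~\cite{HCKO} recently obtained a finite-size guarantee with work polynomial in dimension and inverse accuracy together. Their algorithm, grouped IAMP with exact Gaussian query outputs (\gegiamp), fits on one page, but its analysis is long. The algorithm builds a relaxed spin vector, the magnetization, as a discrete stochastic integral whose integrand blows up at the terminal time. The proof follows the moments of this integrand through discretization, quadrature and orthogonalization.

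\begin{center}
\textit{\textbf{Question 1.} Which properties of the magnetization does the energy bound require, and can they be verified without a fine analysis of the discretization?}
\end{center}

\subsection{Main results}

It suffices that the magnetization stay near the cube, have roughly the increments of a martingale with variance $t$ at time $t$, and have the right correlation with the noise. An error of order $\varepsilon$ is allowed in each of these statements (Lemma~\ref{lem:properties}).

\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:variant}]
Under Assumption~\ref{ass:frsb} and Definition~\ref{def:oracles}, \gegiamp\ reaches energy $(1-\varepsilon)\OPT_N$ with probability at least $1-\alpha$, with $O(N^2/\varepsilon)$ work and $O(N^2)$ storage, provided
\[
 N\ge\mathsf K\varepsilon^{-2}\log^2(e/\varepsilon)\log(\mathsf K/\alpha).
\]
A variant with bounded magnetization does so provided $N\ge\mathsf K\varepsilon^{-2}\log(\mathsf K/\alpha)$.
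\end{theorem}

The first assertion is the main theorem of HCKO, and our contribution is its proof. The second is new. It answers the first open question in~\cite[Section~10]{HCKO}, on whether an error per spin of $o(\log N/\sqrt N)$ is attainable in polynomial time.

\paragraph{Technical contributions.}
Let $\Phi$ be the Parisi solution and $Y_t$ the Euler--Maruyama state. We make three changes to the analysis in~\cite[Sections~7--9 and Appendix~C]{HCKO}.

First, we compute moments for the process $\partial_x\Phi(t,Y_t)$, which lies in $[-1,1]$, and then show that the magnetization stays close to it. For a bounded process, a single Hellinger estimate is accurate enough (Lemma~\ref{lem:scalar}). We need no normalization factors, backward equation, or separate comparison for quadrature.

Second, we do not estimate the triangular factor of the queries. Expanding the squared norm of the output in two ways locates its coefficients in the query basis to within $\sqrt\varepsilon$ (Lemma~\ref{lem:coefficients}). This controls the second-order terms of the energy. The remaining first-order term has monotone weights, so summation by parts reduces it to the fact that an orthogonal projection is a nearest point (Proposition~\ref{prop:energy}).

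Third, the only derivative of $\Phi$ whose growth matters is $\partial_{xx}\Phi$. We bound it by averaging its It\^o equation over time (Lemma~\ref{lem:parisi}), in place of smoothing estimates for a Burgers equation.

\subsection{Related work}

The algorithm, its parameters, and the device of an unexecuted last query belong to HCKO. We also reuse several ideas from their proof: the covariance bound near time one and the resulting bound on the order parameter, comparison of path laws in Hellinger distance, integration by parts within a time step, and conditional centering of later increments against earlier queries. We prove each in the form needed here and assume no result of~\cite{HCKO}.

The corrected queries, their Gaussian law, and the energy identity are due to Reeves~\cite{Reeves}; the underlying conditioning argument goes back to Bolthausen~\cite{Bolthausen}. The diffusion identities and the rounding step come from~\cite{Montanari,AMS}. Girsanov's theorem is a standard way to control discretization in sampling~\cite{Dalalyan}. Lemma~\ref{lem:mixture}, which plays the role of~\cite[Lemma~8.8]{HCKO}, is an instance of the method of mixtures~\cite{RS,PKL}.

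Jekel, Sandhu and Shi~\cite{JSS} approximate the SK optimum by a different method, Hessian ascent. Recent preprints of H.-B. Chen~\cite{Chen} and OpenAI~\cite{OpenAI} state that the zero-temperature order parameter has full support. Like HCKO, we keep the corresponding identity as a hypothesis.

\section*{AI methodology}

An AI model produced the arguments and text of this paper, starting from~\cite{HCKO}. They have not been refereed or formally verified.

\section{Model and assumptions}

\subsection{Gaussian input and the Parisi formula}

The symmetric matrix $A\in\R^{N\times N}$ has independent entries
\begin{equation}
 A_{ij}\sim\mathcal N(0,1/N)\quad(i<j),\qquad A_{ii}\sim\mathcal N(0,2/N).
 \label{eq:goe}
\end{equation}
Put $H_N(x)=x^\top Ax/2$ and $\OPT_N=\max_{\sigma\in\{-1,1\}^N}H_N(\sigma)$. For a nonnegative, nondecreasing, right-continuous and integrable function $\gamma$ on $[0,1)$, let $\Phi$ solve
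\[
 \partial_t\Phi+\tfrac12\partial_{xx}\Phi+\tfrac12\gamma(t)(\partial_x\Phi)^2=0,\qquad\Phi(1,x)=|x|.
\]
Auffinger and Chen~\cite{AC} proved that
\begin{equation}
 \lim_{N\to\infty}\frac{\E\OPT_N}N=\Par:=\min_\gamma\Bigl\{\Phi(0,0)-\frac12\int_0^1t\gamma(t)\dd t\Bigr\}.
 \label{eq:parisi}
\end{equation}
Fix a minimizer $\gamma$, called the order parameter, and put $m=\partial_x\Phi$ and $a=\partial_{xx}\Phi$.

\subsection{The full-support identity and the cost model}

Let $W^*$ be a Brownian motion under a measure $\Prob^*$. The \emph{Parisi diffusion} is the solution of
\begin{equation}
 \dd Y_t=\gamma(t)m(t,Y_t)\dd t+\dd W^*_t,\qquad Y_0=0.
 \label{eq:diffusion}
\end{equation}
We abbreviate $m_t=m(t,Y_t)$ and $a_t=a(t,Y_t)$; subscripts on $m$ and $a$ always denote times. We use the same letters for the discretization, because the two will be one process viewed under two measures.

\begin{assumption}[Full-support identity]
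\label{ass:frsb}
$\E^*m_t^2=t$ for all $0\le t<1$.
\end{assumption}

\begin{definition}[Oracle model]
\label{def:oracles}
One unit of work pays for a point evaluation of $\gamma$, $m$ or $a$, for a standard Gaussian sample, or for an exact real operation (arithmetic, comparison, square root, logarithm, or rounding to an integer).
\end{definition}

\section{The GEG-IAMP guarantee}

Both algorithms below are specified in Section~\ref{sec:algorithm}. Probabilities refer to $A$ and the algorithm's randomness together.

\begin{theorem}[Relative approximation by GEG-IAMP {\cite[Theorem~3.1]{HCKO}}]
\label{thm:main}
Under Assumption~\ref{ass:frsb} and Definition~\ref{def:oracles}, there exist $c,\mathsf K>0$ for which the following holds. Let $0<\varepsilon\le1$, $0<\alpha<1/2$, and
\begin{equation}
 N\ge\mathsf K\varepsilon^{-2}\log^2(e/\varepsilon)\log(\mathsf K/\alpha).
 \label{eq:threshold}
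\end{equation}
Then the output $\sigma\in\{-1,1\}^N$ of \gegiamp\ at internal accuracy $\eta=c\varepsilon$ satisfies
\[
 \Prob\{H_N(\sigma)\ge(1-\varepsilon)\OPT_N\}\ge1-\alpha.
\]
The run takes $K=\Theta(\varepsilon^{-2}\log^2(e/\varepsilon))$ time steps in $B=\Theta(\varepsilon^{-1})$ groups and multiplies by $A$ exactly $B+1$ times. Its storage is $O(N^2)$, and its work is
\begin{equation}
 O\bigl(N^2B+NB^2+NK+K+\varepsilon^{-3}\log^2(e/\varepsilon)+N^2\bigr),
 \label{eq:work}
\end{equation}
which is at most $\mathsf KN^2/\varepsilon$.
\end{theorem}

\begin{theorem}[A threshold without the logarithm]
\label{thm:variant}
For the bounded variant of \gegiamp, Theorem~\ref{thm:main} holds with \eqref{eq:threshold} weakened to $N\ge\mathsf K\varepsilon^{-2}\log(\mathsf K/\alpha)$.
\end{theorem}

At fixed $\alpha$, Theorem~\ref{thm:variant} allows $\varepsilon\asymp N^{-1/2}$, with work $O(N^{5/2})$.

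\section{The algorithm and proof overview}
\label{sec:algorithm}

On $\R^N$ we always use the normalized inner product $\ip xy=x^\top y/N$ and its norm $\norm x$. Thus the all-ones vector $\one$ is a unit vector, and $H_N(x)/N=\ip x{Ax}/2$.

\subsection{Time grids and quadrature}

Fix any positive constants $c_\tau,c_B,c_h,c_{\rm q}$. Our proof applies to every choice, including that of HCKO. Given $\eta\in(0,1]$, put
\[
 L=\log(e/\eta),\qquad\Lambda(t)=\frac{\log(e/(1-t))}{1-t}.
\]
Let $\tau$ be the largest of $1/2,1/4,\ldots$ with $\tau^3L\le c_\tau^3\eta^2$, and set
\begin{gather*}
 T=1-\tau,\qquad R=\Lambda(T),\qquad B=\lceil T/(c_B\eta)\rceil,\qquad\Delta=T/B,\qquad\delta=c_{\rm q}\eta^2/R,\\
 n=\lceil\Delta\log^2(e/\tau)/(c_h\eta^2)\rceil,\qquad h=\Delta/n,\qquad K=Bn,\qquad t_k=kh.
\end{gather*}
Throughout, $\eta$ is at most a small constant $\eta_0$. The constant $C$, which may change from line to line, depends only on $c_\tau,c_B,c_h,c_{\rm q}$. The definitions give $\Delta\asymp B^{-1}\asymp\eta$, $h\asymp\eta^2/L^2$, $\tau\asymp\eta^{2/3}L^{-1/3}$ and $R\asymp\eta^{-2/3}L^{4/3}$. Hence
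\begin{equation}
 \int_0^T\Lambda\le CL^2,\qquad hL^2\le C\eta^2,\qquad
 \tau^2\sqrt R+hR+\delta\sqrt R\le C\eta,\qquad\sqrt h\,R\le C\eta^{1/4}.
 \label{eq:scales}
\end{equation}

Let $\Gamma_k$ be the trapezoidal approximation to $\int_{t_k}^{t_{k+1}}\gamma$ with $\max\{1,\lceil(\gamma(t_{k+1})-\gamma(t_k))/\delta\rceil\}$ equal subintervals. Since $\gamma$ is monotone, both numbers lie between the left and right Riemann sums, so
\begin{equation}
 \Bigl|\Gamma_k-\int_{t_k}^{t_{k+1}}\gamma\Bigr|\le h\delta.
 \label{eq:quadrature}
\end{equation}

\subsection{The grouped iteration}

Draw a symmetric matrix $J=(J_{rs})_{0\le r,s<B}$, independent of $A$, with independent entries distributed as in \eqref{eq:goe}. Start the state and the magnetization at $Y_0=M_0=0\in\R^N$. Run steps 1--4 for $s=0,\ldots,B-1$, and then step 5.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
 \item \textbf{Query.} Project $\sqrt\Delta\,\one+M_{s\Delta}$ onto the orthogonal complement of $q_0,\ldots,q_{s-1}$ and normalize the result to a unit vector $q_s$. If the projection vanishes, apply this rule to the first coordinate vector outside their span.
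 \item \textbf{Corrected product.} Compute
 \begin{equation}
  z_s=Aq_s+\tfrac12\bigl(J_{ss}-\ip{q_s}{Aq_s}\bigr)q_s+\sum_{r<s}\bigl(J_{rs}-\ip{q_r}{Aq_s}\bigr)q_r.
  \label{eq:z}
 \end{equation}
 \item \textbf{Increments.} Let $O$ be the Householder reflection of $\R^n$ that exchanges $(1,0,\ldots,0)$ and $n^{-1/2}(1,\ldots,1)$. For each coordinate $i$, draw a fresh $\zeta_{s,i}\sim\mathcal N(0,I_{n-1})$ and set
 \[
  (G_{k,i})_{sn\le k<(s+1)n}=\sqrt h\,O(z_{s,i},\zeta_{s,i}).
 \]
 The vectors $G_k$ of this group then sum to $\sqrt\Delta\,z_s$.
 \item \textbf{Updates.} For $k=sn,\ldots,(s+1)n-1$, compute coordinatewise
 \begin{equation}
  Y_{t_{k+1}}=Y_{t_k}+\Gamma_km(t_k,Y_{t_k})+G_k,\qquad M_{t_{k+1}}=M_{t_k}+a(t_k,Y_{t_k})G_k.
  \label{eq:update}
 \end{equation}
 \item \textbf{Rounding.} Let $v$ be the point of $[-1,1]^N$ nearest to $M_T$. Start from $\sigma=v$ and, for $i=1,\ldots,N$ in turn, replace $\sigma_i$ by the sign of $\sum_{j\ne i}A_{ij}\sigma_j$, with $+1$ at a tie. Return $\sigma$.
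\end{enumerate}
This is \cite[Algorithm~1]{HCKO}, with groups numbered from zero. The \emph{bounded variant} replaces the second update in \eqref{eq:update} by $M_{t_{k+1}}=m(t_{k+1},Y_{t_{k+1}})$.

\subsection{Outline of the proof}

The increments $G_k$ are exactly Gaussian, so the coordinates run independent copies of one scalar recursion, which we study in Section~\ref{sec:scalar}. In Section~\ref{sec:matrix} we add one more query and write $f=M_T$ as $\sum_sw_sq_s$. Up to a small term involving $J$, the energy per spin of $f$ equals $\sum_sw_s\ip f{z_s}$. We show that $w_s$ is close to $\sqrt\Delta$ and that $\ip f{z_s}$ is close to $\sqrt\Delta\,\E^*a_{s\Delta}$. The energy is then bounded below, up to $O(\eta)$, by $\int_0^T\E^*a_t\dd t\ge\Par-O(\eta)$. Section~\ref{sec:final} accounts for rounding and work.

\section{Preliminaries}

\subsection{Regularity of the Parisi solution}

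We quote only qualitative facts, which do not depend on Assumption~\ref{ass:frsb}. The regularity is from~\cite[Section~6]{AMS}, and It\^o's formula at this regularity is~\cite[Proposition~22]{JT}.

\begin{proposition}[Parisi PDE facts]
\label{prop:pde}
The function $\Phi$ is continuous on $[0,1]\times\R$, and it is even, convex and $1$-Lipschitz in $x$. For $T<1$, its spatial derivatives of each positive order are bounded and continuous on $[0,T]\times\R$. In particular $|m|\le1$, $a\ge0$ and $m(0,0)=0$. The equation in \eqref{eq:diffusion} has a unique strong solution from any initial time and position, and before time one this solution satisfies
\begin{equation}
 \begin{gathered}
 \dd\Phi(t,Y_t)=\tfrac12\gamma(t)m_t^2\dd t+m_t\dd W_t^*,\qquad\dd m_t=a_t\dd W_t^*,\\
 \dd a_t=-\gamma(t)a_t^2\dd t+\partial_xa(t,Y_t)\dd W_t^*.
 \end{gathered}
 \label{eq:ito}
\end{equation}
\end{proposition}

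\subsection{Notation for errors and standard tail bounds}

Fix a confidence parameter $p\ge1$. From now on we assume
\begin{equation}
 N\ge p\eta^{-2}L^2\ \text{ for \gegiamp},\qquad N\ge p\eta^{-2}\ \text{ for the bounded variant}.
 \label{eq:size}
\end{equation}
In both cases $B+1\le N$, because $\eta_0$ is small. We write $|\theta|$ and $\theta\cdot\theta'$ for the usual length and inner product on $\R^{B+1}$, and $\norm X_\ell=(\E|X|^\ell)^{1/\ell}$ for a real random variable $X$. In analogy with stochastic domination for random matrices~\cite{EKY}, write
\[
 X\prec\lambda\qquad\text{if}\qquad\norm X_{jp}\le C_j\lambda\quad\text{for every integer }j\ge1.
\]
Here $C_j$ does not depend on $\eta$, $p$, $N$, or any index or test vector in the statement. By the inequalities of Minkowski, H\"older and Jensen, such bounds can be summed with deterministic weights, multiplied, and passed through square roots. Since $(B+1)\eta^2\le C\eta$, we have in particular
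\begin{equation}
 \xi_s\prec\eta\ \text{ for all }0\le s\le B\quad\Longrightarrow\quad|\xi|\prec\sqrt\eta.
 \label{eq:vector}
\end{equation}

\begin{lemma}[Standard tail bounds]
\label{lem:tails}
Each of the following variables $X$ satisfies $\Prob\{|X|>t\}\le2e^{-Nt^2/C}$ for all $t>0$. Any variable with this tail has $\norm X_\ell\le C\sqrt{\ell/N}$ for $\ell\ge1$, and hence $X\prec\eta$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
 \item $\ip x\xi$, for deterministic $x$ with $\norm x\le1$ and independent centered $\xi_i$ with $\E e^{\xi_i^2/C}\le2$.
 \item $\norm\xi-\norm{\xi_1}_2$, for iid $\xi_i$ that are standard Gaussian or bounded by $2$ in absolute value.
 \item $(\norm{A'}_{\rm op}-2\sqrt{d/N})_+$, for a symmetric $d\times d$ matrix $A'$ with independent entries as in \eqref{eq:goe}.
 \item $(\OPT_N/N-\Par)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Hoeffding's inequality, and the Gaussian case of (b) is Gaussian concentration~\cite{Vershynin}. Part (c) is~\cite[Theorem~II.11]{DS}. For the bounded case of (b), put $\nu=\norm{\xi_1}_2$. If $|\norm\xi-\nu|>t$, then $|\norm\xi^2-\nu^2|>u:=t\max\{t,\nu\}$. As $\E\xi_1^4\le4\nu^2$, Bernstein's inequality bounds the probability of this event by $2\exp\{-Nu^2/(8\nu^2+3u)\}\le2e^{-Nt^2/11}$. For (d), the sequence $\E\OPT_N$ is superadditive~\cite{GT}, so \eqref{eq:parisi} gives $\E\OPT_N/N\le\Par$. Each $H_N(\sigma)/N$ has variance $1/(2N)$, so Gaussian concentration for their maximum finishes the proof.
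\end{proof}

Superadditivity also gives $\Par\ge\E\OPT_2/2=\E|A_{12}|/2>0$.

\section{Scalar estimates for the Parisi diffusion}
\label{sec:scalar}

\subsection{Identities and bounds near the terminal time}

\begin{lemma}[The Parisi diffusion]
\label{lem:parisi}
Put $g(t)=\E^*a_t$. For $0\le t\le u<1$,
\begin{gather}
 \E^*(m_u-m_t)^2=u-t,\qquad\E^*a_t^2=1,\qquad g(t)-g(u)=\int_t^u\gamma,\qquad0\le g\le1,
 \label{eq:identities}\\
 \int_0^tg\ge\Par-C(1-t)^2\sqrt{\Lambda(t)},\qquad\gamma(t)+\sup_xa(t,x)\le C\sqrt{\Lambda(t)}.
 \label{eq:endpoint}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:ito} and Assumption~\ref{ass:frsb}, $\E^*(m_u-m_t)^2=\int_t^u\E^*a_s^2\dd s=u-t$. The integrand is continuous, so it equals one. This gives $0\le g\le1$, and taking expectations in the equation for $a_t$ completes \eqref{eq:identities}.

\emph{The integral of $g$.} By \eqref{eq:ito} and the product rule,
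\[
 \E^*[\Phi(u,Y_u)-Y_um_u]=\Phi(0,0)-\frac12\int_0^us\gamma(s)\dd s-\int_0^ug.
\]
Convexity bounds the left side by $\Phi(u,0)$, which tends to zero as $u\to1$. Hence $\int_0^1g\ge\Par$.

Put $r=1-t$, and let $S\in\{-1,1\}$ be the sign of $m_t$. For $u>t$ we have $|m_u-S|\le2$ and
\[
 \E^*|m_u-S|=\E^*[1-Sm_u]=1-\E^*|m_t|\le1-\E^*m_t^2=r.
\]
Write $W_u^*-W_t^*=\sqrt{u-t}\,\xi$. We use the It\^o isometry and then split according to whether $|\xi|\le\lambda$:
\[
 \int_t^ug=\E^*[(W_u^*-W_t^*)(m_u-S)]\le\sqrt r\,\bigl(\lambda r+2e^{-\lambda^2/2}\bigr).
\]
Taking $\lambda=\sqrt{2\log(e/r)}$ and $u\to1$ gives $\int_t^1g\le Cr^2\sqrt{\Lambda(t)}$, and thus the first bound in \eqref{eq:endpoint}.

\emph{The coefficients.} For $u\ge t$, \eqref{eq:identities} gives $g(u)\ge\int_u^1\gamma\ge(1-u)\gamma(t)$. Integrating over $u$ shows that $r^2\gamma(t)/2\le\int_t^1g$, so $\gamma(t)\le C\sqrt{\Lambda(t)}$.

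Finally, start the diffusion at $(t,x)$ and denote expectation by $\E_{t,x}$. Since $|m|\le1$, the It\^o isometry gives $\E_{t,x}\int_t^{t+r/2}a_s^2\dd s\le1$. Therefore, for $t\le u\le t+r/2$,
\[
 a(t,x)=\E_{t,x}a_u+\E_{t,x}\int_t^u\gamma(s)a_s^2\dd s\le\E_{t,x}a_u+\gamma(t+r/2).
\]
Averaging over $u$ and applying Cauchy--Schwarz, we get $a(t,x)\le\sqrt{2/r}+\gamma(t+r/2)\le C\sqrt{\Lambda(t)}$.
\end{proof}

\subsection{One change of measure}

We now consider the recursion \eqref{eq:update} in one coordinate, with $G_k=W_{t_{k+1}}-W_{t_k}$ for a Brownian motion $W$ under $\Prob$. Let $(\mathcal G_t)$ be the filtration of $W$, and let $\uu$ denote the last grid time not exceeding $u$. Define $\widetilde\gamma$ by adding to $\gamma$, on each cell $[t_k,t_{k+1})$, the constant that makes its integral equal to $\Gamma_k$. By \eqref{eq:quadrature}, $|\widetilde\gamma-\gamma|\le\delta$. The process
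\[
 \dd Y_u=\widetilde\gamma(u)m_\uu\dd u+\dd W_u,\qquad Y_0=0,
\]
agrees with \eqref{eq:update} at grid times. Its drift falls short of the drift in \eqref{eq:diffusion} by
\begin{equation}
 \beta_u=\gamma(u)(m_u-m_\uu)+(\gamma(u)-\widetilde\gamma(u))m_\uu,\qquad|\beta_u|\le C\sqrt R.
 \label{eq:beta}
\end{equation}
Set
\[
 W_t^*=W_t-\int_0^t\beta_u\dd u,\qquad
 \rho=\exp\Bigl(\frac12\int_0^T\beta_u\dd W_u-\frac14\int_0^T\beta_u^2\dd u\Bigr),\qquad
 \dd\Prob^*=\rho^2\dd\Prob.
\]
Since $\beta$ is bounded, Girsanov's theorem shows that $W^*$ is a Brownian motion under $\Prob^*$. Moreover $Y$ solves \eqref{eq:diffusion} on $[0,T]$, so Lemma~\ref{lem:parisi} applies to it under $\Prob^*$. With \eqref{eq:scales}, it gives
\begin{equation}
 \E^*\int_0^T\beta_u^2\dd u\le2h\int_0^T\gamma^2+2\delta^2\le C\eta^2.
 \label{eq:entropy}
\end{equation}
We have $\E\rho=\E^*\rho^{-1}\ge1-\E^*\log\rho$ and $\log\rho=\frac12\int_0^T\beta\dd W^*+\frac14\int_0^T\beta^2$. Hence the Hellinger distance satisfies
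\begin{equation}
 \norm{\rho-1}_2^2=2-2\E\rho\le\frac12\E^*\int_0^T\beta_u^2\dd u\le C\eta^2.
 \label{eq:hellinger}
\end{equation}
Unstarred expectations and all norms $\norm\cdot_\ell$ refer to $\Prob$, the law seen by the algorithm.

\begin{lemma}[Moments of the bounded process]
\label{lem:scalar}
Let $0\le t\le u\le T$, and let $\vartheta$ be a deterministic function with $\int_0^T\vartheta^2\le1$. Then
\begin{gather}
 \bigl|\norm{m_u-m_t}_2-\sqrt{u-t}\bigr|\le C\eta,
 \label{eq:scalar-length}\\
 \norm{\E[m_T\mid\mathcal G_t]-m_t}_2\le C\eta,
 \label{eq:scalar-drift}\\
 \Bigl|\E\Bigl[m_T\int_0^T\vartheta\dd W\Bigr]-\int_0^T\vartheta g\Bigr|\le C\eta.
 \label{eq:scalar-correlation}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:identities}, $\norm{\rho(m_u-m_t)}_2=\sqrt{u-t}$. Deleting the factor $\rho$ changes this norm by at most $2\norm{\rho-1}_2$, which proves \eqref{eq:scalar-length}.

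Since $m_t$ is a $\Prob^*$-martingale, $\E[\rho^2(m_T-m_t)\mid\mathcal G_t]=0$. Put $\nu=\E[(\rho-1)^2\mid\mathcal G_t]^{1/2}$. Then
\[
 |\E[m_T-m_t\mid\mathcal G_t]|\le2\min\bigl\{1,\E[|\rho^2-1|\mid\mathcal G_t]\bigr\}\le2\min\{1,2\nu+\nu^2\}\le6\nu,
\]
and $\norm\nu_2=\norm{\rho-1}_2$ proves \eqref{eq:scalar-drift}.

Let $\xi=\int_0^T\vartheta\dd W=\int_0^T\vartheta\dd W^*+\int_0^T\vartheta\beta$. By Cauchy--Schwarz and \eqref{eq:entropy}, the last term has norm at most $C\eta$ in $L^2(\Prob^*)$. Thus $\norm{\rho\xi}_2\le C$, and the It\^o isometry gives $|\E^*[m_T\xi]-\int_0^T\vartheta g|\le C\eta$. To obtain \eqref{eq:scalar-correlation}, observe that
\[
 |\E^*[m_T\xi]-\E[m_T\xi]|\le\E\bigl[|\rho-1|(\rho+1)|\xi|\bigr]\le\norm{\rho-1}_2\bigl(\norm{\rho\xi}_2+\norm\xi_2\bigr)\le C\eta.\qedhere
\]
\end{proof}

\subsection{The accumulated magnetization}
\label{sec:tracking}

It remains to compare $m_t$ with $M_t=\int_0^ta_\uu\dd W_u$. The bounded variant has $M_t=m_t$ and does not need this subsection.

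\begin{lemma}[Exponential moment of a square]
\label{lem:mixture}
Let $Z=\int_0^t\phi\dd W$ be an It\^o integral with $S:=\int_0^t\phi^2\le V$ for a constant $V>0$. Then $\E e^{Z^2/(4V)}\le1+\E S/V$.
\end{lemma}

\begin{proof}
Average the identity $\E e^{\lambda Z-\lambda^2S/2}=1$ over $\lambda\sim\mathcal N(0,1/V)$. With $\omega=(1+S/V)^{-1/2}$, the result is $\E[\omega e^{Z^2/(2V+2S)}]=1$. Hence $\E[\omega(e^{Z^2/(4V)}-1)]\le\E[1-\omega]\le\E S/(2V)$. Now use $\omega\ge1/2$.
\end{proof}

\begin{lemma}[Distance to the bounded process]
\label{lem:tracking}
There is $V\asymp L^2$ such that, for every grid time $t$,
\[
 \E\exp\{(M_t-m_t)^2/(16V)\}\le1+C\eta^2/V.
\]
\end{lemma}

\begin{proof}
\emph{The bound under $\Prob^*$.} We have $M_t-m_t=\int_0^t(a_\uu-a_u)\dd W_u^*+\int_0^ta_\uu\beta_u\dd u$. The second term of \eqref{eq:beta} contributes at most $C\delta\sqrt R\le C\eta$ in absolute value to the last integral. For the first term, integration by parts on each cell gives
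\[
 \int_0^ta_\uu\gamma(u)(m_u-m_\uu)\dd u=\int_0^t\kappa_u\dd m_u,\qquad
 0\le\kappa_u:=a_\uu\int_u^{\uu+h}\gamma\le ChR\le C\eta.
\]
Thus $|M_t-m_t-Z|\le C\eta$, where $Z=\int_0^t\phi\dd W^*$ and $\phi_u=a_\uu-a_u+\kappa_ua_u$. By \eqref{eq:endpoint} and \eqref{eq:scales}, a suitable constant $V\asymp L^2$ bounds both $\int_0^T\phi^2$ and $\int_0^Ta_\uu^2\dd u$. Since $\E^*a_u^2=1$ for all $u$, equations \eqref{eq:ito} and \eqref{eq:endpoint} give
\[
 \E^*(a_\uu-a_u)^2=2\E^*[a_\uu(a_\uu-a_u)]=2\E^*\Bigl[a_\uu\int_\uu^u\gamma(s)a_s^2\dd s\Bigr]\le Ch\Lambda(u).
\]
Therefore $\E^*\int_0^T\phi^2\le C\eta^2$. Put $\Psi=\exp\{(M_t-m_t)^2/(16V)\}-1$. As $(M_t-m_t)^2\le2Z^2+C\eta^2$, Lemma~\ref{lem:mixture} yields $\E^*\Psi\le C\eta^2/V$.

\emph{Transfer to $\Prob$.} Lemma~\ref{lem:mixture} applied to $M_t$ gives $\E\Psi^2\le\E e^{(M_t^2+1)/(4V)}\le C$. Splitting on the event $\{\rho\ge1/2\}$, we obtain
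\[
 \E\Psi\le4\E^*\Psi+C\,\Prob\{\rho<1/2\}^{1/2}.
\]
A crude bound on this probability suffices. We have $\dd m_u=a_u\dd W_u-a_u\beta_u\dd u$ with $a_u,|\beta_u|\le C\sqrt R$. For fixed $\ell\ge2$, the Burkholder--Davis--Gundy inequality gives $\norm{m_u-m_\uu}_\ell\le C_\ell\sqrt{hR}$. Hence $\norm{\beta_u}_\ell\le C_\ell\eta^{1/4}$ by \eqref{eq:beta} and \eqref{eq:scales}. The same inequality and Minkowski's inequality then give $\norm{\log\rho}_{24}\le C\eta^{1/4}$. By Markov's inequality, $\Prob\{\rho<1/2\}^{1/2}\le C\eta^3\le C\eta^2/V$.
\end{proof}

\section{Finite-dimensional analysis}
\label{sec:matrix}

From here on, $Y_t$, $M_t$ and $m_t=m(t,Y_t)$ are vectors in $\R^N$. Put $F_s=M_{s\Delta}$ and $f=F_B$. For the analysis only, enlarge $J$ by one independent row and column, and run steps 1--2 once more to define $q_B$ and $z_B$. The output is unaffected. Let $\mathcal V_s$ be the span of $q_0,\ldots,q_s$. Since $q_0=\one$, step 1 ensures that $F_s\in\mathcal V_s$. In particular,
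\[
 f=\sum_{s=0}^Bw_sq_s,\qquad w_s:=\ip f{q_s}.
\]
We also put $y_s=\ip f{z_s}$ for $0\le s\le B$.

\subsection{The Gaussian law and the energy identity}

\begin{proposition}[Reeves {\cite[Theorem~3]{Reeves}}]
\label{prop:reeves}
The vectors $z_0,\ldots,z_B$ are independent, standard Gaussian, and independent of the $\zeta_{s,i}$. Moreover,
\begin{equation}
 H_N(f)/N=w\cdot y-\tfrac12w^\top Jw.
 \label{eq:energy-identity}
\end{equation}
\end{proposition}

\begin{proof}
For $r<s$ and $x\perp\mathcal V_s$, equation \eqref{eq:z} gives
\begin{equation}
 \ip{q_r}{z_s}=J_{rs},\qquad\ip{q_s}{z_s}=\tfrac12\bigl(J_{ss}+\ip{q_s}{Aq_s}\bigr),\qquad\ip x{z_s}=\ip x{Aq_s}.
 \label{eq:z-coefficients}
\end{equation}
Hence $\ip{q_r}{Aq_s}=\ip{q_r}{z_s}+\ip{q_s}{z_r}-J_{rs}$ for all $r,s$. Summing against $w_rw_s/2$ proves \eqref{eq:energy-identity}.

Condition on all the $\zeta$ variables and on $Aq_r$ and $J_{r'r}$ for $r'\le r<s$. These determine $z_0,\ldots,z_{s-1}$ and $q_0,\ldots,q_s$. We claim that, in any orthonormal basis determined by this information, the compression of $A$ to $\{q_0,\ldots,q_{s-1}\}^\perp$ still has independent entries as in \eqref{eq:goe}. For $s=0$ this is orthogonal invariance. Given the claim at $s$, choose a basis that begins with $q_s$. By symmetry of $A$, the components of $Aq_s$ along earlier queries are already known. Step $s$ therefore reveals only the first column of the compression and fresh entries of $J$. The remaining block is independent of these, which proves the claim at $s+1$.

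It follows that the coefficients \eqref{eq:z-coefficients}, with $x$ ranging over an orthonormal basis of $\mathcal V_s^\perp$, are conditionally iid $\mathcal N(0,1/N)$. In our normalization, this says that $z_s$ is conditionally standard Gaussian.
\end{proof}

Since $O$ is orthogonal, the increments $G_{k,i}$ are iid $\mathcal N(0,h)$ and independent of $z_B$. At grid times, the $N$ coordinates are therefore independent copies of the process in Section~\ref{sec:scalar}. Let $\mathcal F_s$ be generated by the vectors $G_k$ with $k<sn$. The queries $q_0,\ldots,q_s$ are functions of $F_0,\ldots,F_s$, so they are $\mathcal F_s$-measurable.

\subsection{Four properties of the magnetization}

Let $g_s$ be the average of $g$ over $[s\Delta,(s+1)\Delta]$ for $s<B$, and put $g_B=0$. By \eqref{eq:identities},
\begin{equation}
 1\ge g_0\ge g_1\ge\cdots\ge g_B=0.
 \label{eq:monotone}
\end{equation}
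We will compare $w$ and $y$ with the deterministic vectors given by $\overline w_s=\sqrt\Delta$ and $\overline y_s=\sqrt\Delta\,g_s$.

\begin{lemma}[Properties of the magnetization]
\label{lem:properties}
Let $0\le r\le s\le B$, let $x\in\R^N$ be an $\mathcal F_s$-measurable unit vector, and let $\theta\in\R^{B+1}$ be a deterministic unit vector. Then
\begin{enumerate}[label=(\roman*),itemsep=1pt]
 \item $\norm{F_s-m_{s\Delta}}\prec\eta$;
 \item $\norm{F_s-F_r}-\sqrt{(s-r)\Delta}\prec\eta$;
 \item $\ip x{f-F_s}\prec\eta$;
 \item $\theta\cdot(y-\overline y)\prec\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the bounded variant, the left side is zero. For \gegiamp, put $X=N\norm{F_s-m_{s\Delta}}^2/(16V)$. Lemma~\ref{lem:tracking} and independence give $\E e^X\le e^{CN\eta^2/V}$. Thus $\Prob\{X>CN\eta^2/V+u\}\le e^{-u}$ for $u>0$, and $X\prec N\eta^2/V+p$. Since $Vp/N\le C\eta^2$ by \eqref{eq:size}, this proves (i).

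(ii) By (i), we may replace $F_s-F_r$ by $m_{s\Delta}-m_{r\Delta}$, whose entries are iid and bounded by $2$. Apply Lemma~\ref{lem:tails}(b) and \eqref{eq:scalar-length}.

(iii) By (i), we may replace $f-F_s$ by
\[
 m_T-m_{s\Delta}=\bigl(m_T-\E[m_T\mid\mathcal F_s]\bigr)+\bigl(\E[m_T\mid\mathcal F_s]-m_{s\Delta}\bigr).
\]
Given $\mathcal F_s$, the first vector on the right has independent centered entries bounded by $2$. Its inner product with $x$ obeys the tail bound of Lemma~\ref{lem:tails}(a) conditionally, hence also unconditionally. The entries of the second vector are bounded by $2$ and are iid copies of the variable in \eqref{eq:scalar-drift} at $t=s\Delta$. Its norm is $\prec\eta$ by Lemma~\ref{lem:tails}(b).

(iv) The vector $z=\sum_s\theta_sz_s$ is standard Gaussian, so $\norm z\prec1$. By (i), we may replace $\theta\cdot y=\ip fz$ by $\ip{m_T}z$. This is an average of iid variables, each bounded in absolute value by $|z_i|$. By Lemma~\ref{lem:tails}(a) with $x=\one$, its deviation from its mean is $\prec\eta$. The independent vector $z_B$ contributes nothing to the mean. For the other terms, apply \eqref{eq:scalar-correlation} with $\vartheta=\theta_s/\sqrt\Delta$ on $[s\Delta,(s+1)\Delta)$. It shows that the mean is within $C\eta$ of $\int_0^T\vartheta g=\theta\cdot\overline y$.
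\end{proof}

\subsection{The energy before rounding}

\begin{lemma}[Coefficients in the query basis]
\label{lem:coefficients}
We have $|w-\overline w|\prec\sqrt\eta$.
\end{lemma}

\begin{proof}
For $1\le s\le B$, decompose the increment $D_s=F_s-F_{s-1}$ orthogonally as
\[
 D_s=\lambda_sq_s+b_sx_s,
\]
where $b_s\ge0$ and $x_s\in\mathcal V_{s-1}$ is an $\mathcal F_s$-measurable unit vector. Since $\one,F_{s-1}\in\mathcal V_{s-1}$, the number $\lambda_s$ is the length of the first projection in step 1. Thus $\lambda_s\ge0$ and $0\le\norm{D_s}-\lambda_s\le b_s$. Put
\[
 \xi_s=\ip{q_s}{f-F_s}\quad(s\ge0),\qquad\xi_s'=\ip{x_s}{f-F_s}\quad(s\ge1),\qquad\lambda_0=b_0=\xi_0'=0.
\]
Then $w=\lambda+\xi$. By Lemma~\ref{lem:properties}(iii) and \eqref{eq:vector}, $|\xi|+|\xi'|\prec\sqrt\eta$.

To bound $b$, we expand $\norm f^2$ once in the query basis and once along the increments:
\[
 |\lambda+\xi|^2=\norm f^2=\sum_{s=1}^B\bigl(\norm{D_s}^2+2\ip{D_s}{f-F_s}\bigr)=|\lambda|^2+|b|^2+2\lambda\cdot\xi+2b\cdot\xi'.
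\]
The terms containing $\lambda$ cancel, leaving $|b+\xi'|^2=|\xi|^2+|\xi'|^2$. Hence $|b|\le|\xi|+2|\xi'|\prec\sqrt\eta$. Finally, $|w_0-\sqrt\Delta|\le|\xi_0|+\sqrt\Delta\prec\sqrt\eta$, and for $s\ge1$,
\[
 |w_s-\sqrt\Delta|\le|\xi_s|+b_s+\bigl|\norm{D_s}-\sqrt\Delta\bigr|.
\]
The last term is $\prec\eta$ by Lemma~\ref{lem:properties}(ii), so \eqref{eq:vector} completes the proof.
\end{proof}

\begin{proposition}[Energy of the magnetization]
\label{prop:energy}
We have $(\Par-H_N(f)/N)_+\prec\eta$.
\end{proposition}

\begin{proof}
We first reduce \eqref{eq:energy-identity} to $w\cdot\overline y$. By Lemma~\ref{lem:properties}(iv) and \eqref{eq:vector}, $|y-\overline y|\prec\sqrt\eta$. By Lemma~\ref{lem:tails}(c) and $N\ge\eta^{-2}$, $\norm J_{\rm op}\prec\sqrt\eta$. Since $|\overline w|^2\le2$, the variable $\overline w^\top J\overline w$ is centered Gaussian with variance at most $8/N$. Lemmas~\ref{lem:properties}(iv) and~\ref{lem:coefficients} now give
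\begin{align*}
 w\cdot(y-\overline y)&=\overline w\cdot(y-\overline y)+(w-\overline w)\cdot(y-\overline y)\prec\eta,\\
 w^\top Jw&=\overline w^\top J\overline w+(w-\overline w)^\top J(w+\overline w)\prec\eta.
\end{align*}
Hence $H_N(f)/N-w\cdot\overline y\prec\eta$.

Next, multiply the identity $\sqrt\Delta\,w_s=\Delta-\frac12(w_s-\sqrt\Delta)^2+\frac12(w_s^2-\Delta)$ by $g_s$ and sum over $s$. Summation by parts in the last term gives
\begin{equation}
 w\cdot\overline y\ge\int_0^Tg-\frac12|w-\overline w|^2+\frac12\sum_{s<B}(g_s-g_{s+1})\sum_{r\le s}(w_r^2-\Delta).
 \label{eq:abel}
\end{equation}
The first term is at least $\Par-C\eta$ by \eqref{eq:endpoint} and \eqref{eq:scales}. The second is $\prec\eta$ by Lemma~\ref{lem:coefficients}. For the third, note that $\sum_{r\le s}w_r^2=\norm f^2-\dist(f,\mathcal V_s)^2$. Because $F_s\in\mathcal V_s$,
\[
 \sum_{r\le s}(w_r^2-\Delta)\ge\bigl(\norm f^2-T\bigr)-\bigl(\norm{f-F_s}^2-(T-s\Delta)\bigr)-\Delta.
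\]
The right side is $\prec\eta$ by Lemma~\ref{lem:properties}(ii). By \eqref{eq:monotone}, the weights $g_s-g_{s+1}$ are nonnegative and sum to at most one. The third term of \eqref{eq:abel} is therefore bounded below by a variable that is $\prec\eta$.
\end{proof}

\section{The relative guarantee and the work bound}
\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:variant}]
\emph{Rounding.} Since $m_T\in[-1,1]^N$, Lemma~\ref{lem:properties}(i) gives $\norm{f-v}\le\norm{f-m_T}\prec\eta$. Also $\norm{f+v}\le2+\norm{f-v}\prec1$, and $\norm A_{\rm op}\prec1$ by Lemma~\ref{lem:tails}(c). Hence
\[
 \bigl(H_N(f)-H_N(v)\bigr)/N=\tfrac12\ip{f-v}{A(f+v)}\prec\eta.
\]
The off-diagonal part of $H_N$ is affine in each coordinate, so no replacement in step 5 decreases it. Thus $H_N(\sigma)\ge H_N(v)-\frac12\sum_i|A_{ii}|$, and each $A_{ii}$ is $\prec\eta$. Together with Proposition~\ref{prop:energy} and Lemma~\ref{lem:tails}(d), this proves
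\[
 X:=\bigl(\Par-H_N(\sigma)/N\bigr)_++\bigl(\OPT_N/N-\Par\bigr)_+\prec\eta.
\]
By Markov's inequality, $\Prob\{X>e\norm X_p\}\le e^{-p}$. So there is a constant $C_0$ such that, under \eqref{eq:size}, $X\le C_0\eta$ with probability at least $1-e^{-p}$.

\emph{Relative accuracy.} Take $c=\min\{\eta_0,\Par/(2C_0)\}$, $\eta=c\varepsilon$ and $p=\log(e/\alpha)$. For large $\mathsf K$, the dimension hypothesis of either theorem implies the corresponding condition in \eqref{eq:size}. With probability at least $1-\alpha$, we then have
\[
 (1-\varepsilon)\OPT_N/N\le(1-\varepsilon)\Par+C_0\eta\le\Par-C_0\eta\le H_N(\sigma)/N.
\]

\emph{Work and storage.} The values of $B$ and $K=T/h$ follow from the parameter scales. The $B$ products in step 2 cost $O(N^2B)$. Projections and corrections cost $O(NB^2)$; the coordinate vector in step 1 is found by maintaining the diagonal of the projection onto the earlier queries. A reflection is applied in $O(n)$ operations, so steps 3--4 cost $O(NK)$. The quadrature uses at most $K+\gamma(T)/\delta$ subintervals, and $\gamma(T)/\delta\le CR^{3/2}\eta^{-2}\le C\eta^{-3}L^2$. Step 5 costs $O(N^2)$: compute $Av$ once, then update it by one column after each replacement. This proves \eqref{eq:work} and the count of $B+1$ products.

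Since $N\ge\eta^{-2}$, we have $B\le N$, $K\le CN/\eta$ and $\eta^{-3}L^2\le CN^2$. Every term in \eqref{eq:work} is therefore $O(N^2/\varepsilon)$. If steps 3--4 are run one coordinate at a time, the storage is $O(N^2+NB+K)=O(N^2)$.
\end{proof}

\section{Open questions}

\paragraph{The logarithm for the original algorithm.}
The factor $L^2$ in \eqref{eq:size} is used only in Lemma~\ref{lem:properties}(i), where it comes from the worst-case quadratic variation in Lemma~\ref{lem:tracking}. Does Theorem~\ref{thm:variant} hold for \gegiamp\ itself?

\paragraph{Accuracy below $N^{-1/2}$.}
Our proof bounds several coordinate averages separately, and these fluctuate on the scale $N^{-1/2}$. Can a polynomial-time algorithm come within $o(N^{-1/2})$ per spin of the optimum?

\end{document}
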